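\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pa}{\partial}
\newcommand{\lr}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Elementary supersolutions for parabolic equations\\[3pt]
with unbounded or degenerate diffusion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize {\bf Abstract.}
We study supersolutions of
\[
\pa_tU(x,t)-D(x)\Delta U(x,t)=0,\quad (x,t)\in\R^N\times(0,\infty),
\]
where $D$ is positive, continuous and asymptotic to a multiple of $|x|^\alpha$.
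Sobajima and Wakasugi constructed supersolutions with polynomial decay from
Kummer's confluent hypergeometric function and an approximate solution of a
Poisson equation. We give a short proof of their theorem, for the whole range
of parameters, which needs neither ingredient. The supersolution is a sum of two
power-type terms and one Gaussian-type term, and it is verified by
differentiation.}
\end{quote}

\section{Introduction}

Let $N\in\N$ and $\lr{x}=\sqrt{1+|x|^2}$. Our subject is the parabolic problem
\begin{equation}\label{eq:heat}
\begin{cases}
\pa_tU(x,t)-D(x)\Delta U(x,t)=0, &(x,t)\in\R^N\times(0,\infty),\\
U(x,0)=w(x), &x\in\R^N,
\end{cases}
\end{equation}
with a polynomially decaying initial value $w$ and a coefficient satisfying
\begin{equation}\label{eq:D}
D\in C(\R^N),\quad D(x)>0,\quad
\lim_{|x|\to\infty}\Big(|x|^{-\alpha}D(x)\Big)=D_0
\end{equation}
for some $\alpha\in\R$ and $D_0>0$. No symmetry of $D$ is assumed, and $\alpha$
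may have either sign.

Positive supersolutions of \eqref{eq:heat} provide weights for energy estimates
for the damped wave equation $\pa_t^2u-\Delta u+a(x)\pa_tu=0$ with $a=D^{-1}$.
For radial $a$, Todorova--Yordanov \cite{TY09}, refining an idea of Ikehata
\cite{Ik05}, used exponential weights built from a solution of $\Delta A=a$.
Radu--Todorova--Yordanov \cite{RTY10} worked with the inequality
$\Delta A\ge a$, which can be solved through a radial majorant of $a$.
To reach almost sharp rates for non-radial $a$, Sobajima--Wakasugi \cite{SW17}
solved $(1-\varepsilon)a\le\Delta A\le(1+\varepsilon)a$ by means of a cut-off
and the Newton potential.

Exponential weights exclude slowly decaying data. For $D(x)=|x|^\alpha$, such
data were treated in \cite{SW19} with self-similar solutions written in terms of
Kummer's function. The general case \eqref{eq:D} was settled in \cite{SW21} by
composing Kummer's function with the function $A$ of \cite{SW17}. That proof
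relies on the differential equation, the contiguous relations and the asymptotics
of Kummer's function. The later accounts known to us, \cite[Section 2]{SW22} and
\cite[Section 2]{Wa22}, keep both Kummer's function and the approximate Poisson
equation.

Our aim is to obtain the main theorem of \cite{SW21} from elementary functions
alone. We use the notion of supersolution from that paper. Below, $\Omega$ is
$\R^N$ or any domain in $\R^N$, for example an exterior domain.

\begin{definition}
Let $w\in C(\Omega)$. We call
$\overline U\in C^2(\overline\Omega\times[0,\infty))$ a supersolution of
\eqref{eq:heat} in $\Omega$ when
\[
\begin{cases}
\pa_t\overline U(x,t)-D(x)\Delta\overline U(x,t)\ge0,
 &(x,t)\in\Omega\times(0,\infty),\\
\overline U(x,t)\ge0, &(x,t)\in\pa\Omega\times(0,\infty),\\
\overline U(x,0)\ge w(x), &x\in\Omega.
\end{cases}
\]
\end{definition}

The statement to be proved is the following (Theorem 1.2 in the 2019 preprint
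of \cite{SW21}).

\begin{theorem}[Sobajima--Wakasugi]\label{thm:main}
Let \eqref{eq:D} hold with $\alpha<\min\{2,N\}$, and let
$0<\sigma<\frac{N-\alpha}{2}$. Then \eqref{eq:heat} with
$w(x)=\lr{x}^{-2\sigma}$ has a supersolution $\overline U$ in $\Omega$ such
that, on $\overline\Omega\times[0,\infty)$,
\begin{gather}
\label{eq:two-sided}
c\left(1+t+\lr{x}^{2-\alpha}\right)^{-\frac{2\sigma}{2-\alpha}}
\le\overline U(x,t)\le
C\left(1+t+\lr{x}^{2-\alpha}\right)^{-\frac{2\sigma}{2-\alpha}},\\
\label{eq:derivative}
|\pa_t\overline U(x,t)|\le
C'\left(1+t+\lr{x}^{2-\alpha}\right)^{-\frac{2\sigma}{2-\alpha}-1},
\end{gather}
where the positive constants $c,C,C'$ depend only on $N$, $D$ and $\sigma$.
\end{theorem}

\begin{remark}
Put $\beta=\frac{2\sigma}{2-\alpha}$. Our supersolution is a constant multiple
of $\Phi(x,1+t)$, where
\begin{gather*}
\Phi(x,t)=\frac{1}{(t+A(x))^{\beta}}
+\frac{(\beta+1)^2\,t}{(t+A(x))^{\beta+1}}
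+Mt^{-\beta}e^{-A(x)/t},\\
A(x)=b\lr{x}^{2-\alpha}+\lambda\lr{x}^{\ell}+\mu,
\end{gather*}
with suitable constants $M,b,\lambda,\mu$ and $\ell<2-\alpha$. The first term of
$\Phi$ has the required size. The second gives the differential inequality the
right sign where $A/t$ is large. The third absorbs the error where $A/t$ is
bounded. In $A$, the term $\lambda\lr{x}^\ell$ replaces the Newton potential.
It makes $\Delta A$ large on a given ball and is negligible at infinity.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. Gaussian-type functions such as the
third term of $\Phi$ are used in \cite{TY09}, and the quantity $t+A(x)$ is a
weight in \cite{SW21}. The leading term of $A$, and the addition of a large
constant to control $|\nabla A|^2/A$, are taken from \cite{SW17}; the latter
device goes back to \cite{SW16}. Absorbing an error on a bounded region by a
large multiple of a strict supersolution is a standard barrier argument. The
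contribution of this paper is the explicit choice of $\Phi$ and of the term
$\lambda\lr{x}^\ell$. The proof uses no result from the literature.
\end{remark}

Section \ref{sec:pre} records the derivatives of the powers of $\lr{x}$. In
Section \ref{sec:construction} we first choose $A$, then estimate $\Phi$, and
finally deduce Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

From now on the hypotheses of Theorem \ref{thm:main} are in force, and we write
\[
L=\pa_t-D(x)\Delta,\qquad m=2-\alpha,\qquad \beta=\frac{2\sigma}{m}.
\]
The conditions on $\alpha$ and $\sigma$ then read
\begin{equation}\label{eq:range}
m>\max\{0,2-N\},\qquad 0<\beta<\frac{N+m-2}{m},
\end{equation}
and \eqref{eq:D} gives $|x|^{m-2}D(x)\to D_0$ as $|x|\to\infty$. For $p\in\R$,
differentiation yields
\begin{equation}\label{eq:powers}
\nabla\lr{x}^p=p\lr{x}^{p-2}x,\qquad
\Delta\lr{x}^p=p\lr{x}^{p-4}\Big(N+(N+p-2)|x|^2\Big).
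\end{equation}
In particular, $\Delta\lr{x}^p>0$ on $\R^N$ whenever $p>\max\{0,2-N\}$.

\section{Construction of a supersolution to $\pa_tU=D(x)\Delta U$}
\label{sec:construction}

\subsection{Related elliptic inequalities}

We need only a lower bound for $\Delta A$. For this reason $A$ can be taken
radial and explicit, even when $D$ is not radial.

\begin{lemma}\label{lem:A}
There are $A\in C^\infty(\R^N)$ and positive constants $\delta,c_1,c_2$ such
that, on $\R^N$,
\begin{equation}\label{eq:A}
c_1\lr{x}^m\le A\le c_2\lr{x}^m,\qquad
D\Delta A\ge\beta+\delta,\qquad
D|\nabla A|^2\le A.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:range} we can fix $\ell$ and $b,\delta>0$ with
\[
\max\{0,2-N\}<\ell<m,\qquad
\frac{\beta+\delta}{m(N+m-2)}<bD_0<\frac1{m^2}.
\]
For $\lambda>0$ put $B(x)=b\lr{x}^m+\lambda\lr{x}^\ell$. By \eqref{eq:powers},
both summands have positive Laplacian, and
\[
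\lim_{|x|\to\infty}D\Delta\big(b\lr{x}^m\big)=bD_0\,m(N+m-2)>\beta+\delta.
\]
Hence $D\Delta B\ge\beta+\delta$ outside a closed ball that does not depend on
$\lambda$. On this ball the continuous function $D\Delta\lr{x}^\ell$ has a
positive minimum. We can therefore fix $\lambda$ so large that
$D\Delta B\ge\beta+\delta$ on all of $\R^N$.

Since $\ell<m$, \eqref{eq:powers} also gives
\[
\lim_{|x|\to\infty}\frac{D|\nabla B|^2}{B}=bD_0\,m^2<1.
\]
Thus the continuous function $D|\nabla B|^2-B$ is negative for large $|x|$, and
so it is bounded above by some $\mu>0$. Then $A=B+\mu$ satisfies \eqref{eq:A}
with $c_1=b$ and $c_2=b+\lambda+\mu$.
\end{proof}

\subsection{Supersolution of the parabolic equation}

\begin{definition}
Let $A$ and $\delta$ be given by Lemma \ref{lem:A}, and set
\[
K=(\beta+1)^3(\beta+3),\qquad M=\delta^{-1}Ke^{2K}.
\]
For $(x,t)\in\R^N\times(0,\infty)$ we put
\[
\Psi=t+A(x),\qquad G=t^{-\beta}e^{-A(x)/t},\qquad
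\Phi=\Psi^{-\beta}+(\beta+1)^2\,t\Psi^{-\beta-1}+MG.
\]
\end{definition}

These functions are smooth and positive. The next lemma contains all that we
need to know about $\Phi$.

\begin{lemma}\label{lem:Phi}
There is a constant $C_0>0$ such that, on $\R^N\times(0,\infty)$,
\begin{itemize}
\item[\rm(i)] $L\Phi\ge\frac12\Psi^{-\beta-1}$;
\item[\rm(ii)] $\Psi^{-\beta}\le\Phi\le C_0\Psi^{-\beta}$ and
$|\pa_t\Phi|\le C_0\Psi^{-\beta-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $r=\Psi/t$. Then $r\ge1$ and $G=\Psi^{-\beta}r^\beta e^{1-r}$.

(i) By \eqref{eq:A} we have $D\Delta A\ge0$ and $D|\nabla A|^2\le\Psi$. Hence,
for every $p>0$,
\[
L\Psi^{-p}
=p\Psi^{-p-1}\left(D\Delta A-1-(p+1)\frac{D|\nabla A|^2}{\Psi}\right)
\ge-p(p+2)\Psi^{-p-1}.
\]
Taking $p=\beta$ and $p=\beta+1$, we get
\begin{align*}
L\Psi^{-\beta}&\ge-\beta(\beta+2)\Psi^{-\beta-1},\\
L\big(t\Psi^{-\beta-1}\big)&=\Psi^{-\beta-1}+tL\Psi^{-\beta-1}
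\ge\left(1-\frac{(\beta+1)(\beta+3)}{r}\right)\Psi^{-\beta-1}.
\end{align*}
For the Gaussian-type term, \eqref{eq:A} gives
\[
LG=\left(\frac{D\Delta A-\beta}{t}+\frac{A-D|\nabla A|^2}{t^2}\right)G
\ge\frac{\delta G}{t}
=\delta r^{\beta+1}e^{1-r}\Psi^{-\beta-1}
\ge\delta e^{-r}\Psi^{-\beta-1}.
\]
We add these three estimates with the coefficients $1$, $(\beta+1)^2$ and $M$.
Since $(\beta+1)^2-\beta(\beta+2)=1$, the result is
\[
\Psi^{\beta+1}L\Phi\ge1-\frac Kr+Ke^{2K-r}.
\]
If $r\ge2K$, the right-hand side is at least $\frac12$. If $1\le r\le2K$, it is
at least $1-K+K=1$.

(ii) The definition of $\Phi$ and one differentiation give
\begin{align*}
\Psi^{\beta}\Phi&=1+\frac{(\beta+1)^2}{r}+Mr^\beta e^{1-r},\\
\Psi^{\beta+1}\pa_t\Phi
&=-\beta+(\beta+1)^2-\frac{(\beta+1)^3}{r}+M(r-1-\beta)r^{\beta+1}e^{1-r}.
\end{align*}
Both right-hand sides are bounded functions of $r\in[1,\infty)$, and the first
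is at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define
\[
\overline U(x,t)=(1+c_2)^\beta\,\Phi(x,1+t),\quad (x,t)\in\R^N\times[0,\infty).
\]
This function is smooth and positive, so the boundary inequality holds for every
$\Omega$. Lemma \ref{lem:Phi} (i) gives $L\overline U\ge0$. Since
$\Psi(x,1)\le(1+c_2)\lr{x}^m$, Lemma \ref{lem:Phi} (ii) gives
\[
\overline U(x,0)\ge\lr{x}^{-m\beta}=\lr{x}^{-2\sigma}.
\]
Thus $\overline U$ is a supersolution. Finally, by \eqref{eq:A},
\[
\min\{1,c_1\}\big(1+t+\lr{x}^m\big)\le\Psi(x,1+t)
\le\max\{1,c_2\}\big(1+t+\lr{x}^m\big),
\]
so \eqref{eq:two-sided} and \eqref{eq:derivative} follow from
Lemma \ref{lem:Phi} (ii).
\end{proof}

\begin{remark}
Lemma \ref{lem:Phi} holds for all $t>0$. It therefore applies to
$\Phi(x,t_0+t)$ with constants independent of $t_0\ge1$, which is the form used
in weighted energy estimates. Part (i) also recovers the strict inequality
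obtained in \cite[Section 2]{SW22} by adjusting the parameters of Kummer's
function. The Kummer family has in addition the exact recurrence
$\pa_t\Phi_\beta=-\beta\Phi_{\beta+1}$. This identity is not part of
Theorem \ref{thm:main}, and we do not claim it for our $\Phi$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Ik05}
R. Ikehata,
Some remarks on the wave equation with potential type damping coefficients,
Int. J. Pure Appl. Math. {\bf 21} (2005), 19--24.

\bibitem{RTY10}
P. Radu, G. Todorova, B. Yordanov,
Decay estimates for wave equations with variable coefficients,
Trans. Amer. Math. Soc. {\bf 362} (2010), 2279--2299.

\bibitem{SW16}
M. Sobajima, Y. Wakasugi,
Diffusion phenomena for the wave equation with space-dependent damping in an
exterior domain,
J. Differential Equations {\bf 261} (2016), 5690--5718; arXiv:1602.04318.

\bibitem{SW17}
M. Sobajima, Y. Wakasugi,
Remarks on an elliptic problem arising in weighted energy estimates for wave
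equations with space-dependent damping term in an exterior domain,
AIMS Mathematics {\bf 2} (2017), 1--15; arXiv:1609.01063.

\bibitem{SW19}
M. Sobajima, Y. Wakasugi,
Weighted energy estimates for wave equation with space-dependent damping term
for slowly decaying initial data,
Commun. Contemp. Math. {\bf 21} (2019); arXiv:1706.08311.

\bibitem{SW21}
M. Sobajima, Y. Wakasugi,
Supersolutions for parabolic equations with unbounded or degenerate diffusion
coefficients and their applications to some classes of parabolic and hyperbolic
equations,
J. Math. Soc. Japan {\bf 73} (2021), 1091--1128; arXiv:1907.08992.

\bibitem{SW22}
M. Sobajima, Y. Wakasugi,
Asymptotic expansion of solutions to the wave equation with space-dependent
damping, arXiv:2203.06360.

\bibitem{TY09}
G. Todorova, B. Yordanov,
Weighted $L^2$-estimates for dissipative wave equations with variable
coefficients,
J. Differential Equations {\bf 246} (2009), 4497--4518.

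\bibitem{Wa22}
Y. Wakasugi,
Decay property of solutions to the wave equation with space-dependent damping,
absorbing nonlinearity, and polynomially decaying data, arXiv:2206.03218.

\end{thebibliography}

\end{document}
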